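\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

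\title[Min-max for the scalar field equation]{The Berestycki--Lions theorem on homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on a noncompact homogeneous Riemannian manifold which is not quasi-isometric to the line or to the hyperbolic plane, the subcritical scalar field equation $-\Delta u=f(u)$ with positive mass has a positive solution of finite energy if and only if its action takes a negative value. No monotonicity or Ambrosetti--Rabinowitz condition is imposed on $f$.

The main ingredient is a substitute for the Pohozaev identity which uses isometries instead of dilations. In particular the result applies to every left-invariant metric on every contractible Lie group of dimension at least three.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Given a function $f:[0,\infty)\to\R$, the scalar field equation on a Riemannian manifold $M^n$ is
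\begin{equation}\label{E:main}
-\Delta u=f(u).
\end{equation}
Its solutions of finite energy are the critical points of the action
\begin{equation}\label{E:action}
\J(u)=\int_M \tfrac12|\nabla u|^2-F(u),\qquad F(s)=\int_0^sf .
\end{equation}
They describe standing waves of nonlinear Schr\"odinger and Klein--Gordon equations, and critical nuclei in models of phase transition. In this article a \emph{solution} always means a positive bounded function $u\in C^2(M)\cap H^1(M)$ satisfying \eqref{E:main}. We take $n\ge3$, write $\lambda_0\geq 0$ for the bottom of the spectrum of $-\Delta$, and assume that $f$ is locally Lipschitz with $f(0)=0$ and
\begin{enumerate}
\item[(f1)] $\limsup_{s\to0}f(s)/s<\lambda_0$;
\item[(f2)] $\limsup_{s\to\infty}f(s)/s^{q-1}\le0$, where $q=\frac{2n}{n-2}$.
\end{enumerate}

When $M=\R^n$, Berestycki and Lions \cite{BL} proved that a solution exists exactly when $F$ is positive somewhere. Their proof depends on the dilations of $\R^n$. It is natural to ask whether a result of this generality survives on spaces which have translations but no dilations, that is, on homogeneous manifolds.

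We show that it does, outside a short list of spaces which are at most two-dimensional at large scales. Let $G$ be the identity component of the isometry group of $M$, and let $C$ be its largest compact connected normal subgroup. We call $M$ \emph{exceptional} if $G/C$ is $\R$, the group of orientation-preserving affine maps of the line, or a finite cover of $\mathrm{PSL}_2(\R)$. An exceptional manifold is quasi-isometric to the line or to the hyperbolic plane.

\begin{theorem}\label{T:A}
Let $M^n$, $n\ge3$, be a connected, noncompact, homogeneous Riemannian manifold which is not exceptional, and let $f$ satisfy \textup{(f1)} and \textup{(f2)}. Then \eqref{E:main} has a solution if and only if
\begin{equation}\label{E:neg}
\J(w)<0\quad\text{for some nonnegative } w\in C_c^\infty(M).
\end{equation}
\end{theorem}

When $\lambda_0=0$ we recover the Euclidean criterion. This is the case for all left-invariant metrics on nilpotent Lie groups, and more generally on unimodular solvable ones.

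\begin{corollary}\label{C:B}
If in addition $\lambda_0=0$, then \eqref{E:main} has a solution if and only if $F(\zeta)>0$ for some $\zeta>0$.
\end{corollary}

Some exception has to be made. On the line, the first integral $\frac12u'^2+F(u)=0$ excludes solutions whenever $F<0$ on $(0,1)$ and $F(1)=f(1)=0$, however large $F$ becomes afterwards. We make no existence claim for exceptional manifolds. We also note that \cite{BL} allows merely continuous $f$ and treats the zero mass case, which we do not consider.

The Euclidean theory began with Strauss \cite{St} and Coleman--Glaser--Martin \cite{CGM}, and the result of \cite{BL} was extended to the plane by Berestycki--Gallou\"et--Kavian \cite{BGK}. Jeanjean--Tanaka \cite{JT} later showed that the least action of a solution equals the mountain pass level, again by means of dilations. On hyperbolic space, power nonlinearities were analyzed by Mancini--Sandeep \cite{MS}. On manifolds with a cocompact isometry group, the concentration-compactness method of Lions \cite{Li} was developed by Fieseler--Tintarev \cite{FT} and by Christianson--Marzuola--Metcalfe--Taylor \cite{CMMT}. That method deals with the loss of compactness caused by translations. It still requires a way of removing a Lagrange multiplier or of bounding Palais--Smale sequences, such as homogeneity of $f$ or the condition of Ambrosetti--Rabinowitz \cite{AR}. Without such a condition, the monotonicity trick of Struwe \cite{Str} and Jeanjean \cite{J} solves the equation for almost every member of a monotone family of nonlinearities, but not for a prescribed one. To our knowledge, the published literature does not contain the criterion \eqref{E:neg} even for the Riemannian Heisenberg group.

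\subsection{Min-max procedure}

Suppose that $f$ is bounded below, which a standard truncation allows us to assume, so that $\J$ is a $C^1$ functional on $H^1(M)$. The \emph{min-max value} is
\[
\bL=\inf\Big\{\max_{s\in[0,1]}\J(\sigma(s)):\ \sigma\in C([0,1],H^1(M)),\ \sigma(0)=0,\ \J(\sigma(1))<0\Big\}.
\]
On contractible spaces we obtain the following more precise result (see Theorems \ref{T:bound} and \ref{T:body} for the general statements).

\begin{theorem}\label{T:C}
Let $M^n$, $n\ge3$, be a contractible homogeneous manifold. Suppose that $f$ is bounded below and satisfies \textup{(f1)}, \textup{(f2)} and \eqref{E:neg}. Then there is a solution of least action, and its action is $\bL$. Moreover, any set of solutions with bounded action is bounded in $H^1(M)$.
\end{theorem}

The last assertion is the heart of the matter, since it allows us to pass to the limit in the solutions given by the monotonicity trick. In $\R^n$ it follows from the Pohozaev identity $\J(u)=\frac1n\int|\nabla u|^2$. We replace that identity by an inequality.

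\begin{proposition}\label{P:D}
Let $u$ be a solution on a noncompact homogeneous manifold $M$. Then every nonzero Killing field $X$ satisfies
\begin{equation}\label{E:poho}
\int_M\frac{(Xu)^2}{|X|^2}\le4\,\J(u).
\end{equation}
\end{proposition}

To prove it, we move $u$ by the flow of $X$ and keep the running minimum of the translates. Each translate is a critical point, so the action lost in a small step is, up to a negligible error, half the Dirichlet integral of the part removed. At a point where $Xu>0$, the running minimum stays constant until a descending part of the graph arrives. Its gradient then jumps, and the jump is paid for out of $\J(u)$.

This argument is a relative of the field theory of Weierstrass, in the form used by Alberti--Ambrosio--Cabr\'e \cite{AAC} to prove minimality of monotone solutions, and of the sliding method of Berestycki--Nirenberg \cite{BN}. The comparison of a function with its translates by minima and maxima is also basic in Moser's work \cite{Mo}. In our situation the translates cross, and the information comes from the crossings.

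The difficulty in using \eqref{E:poho} is that Killing fields are usually unbounded, and far from the origin most of them point in nearly the same direction. The inequality therefore does not directly control $\int|\nabla u|^2$. We argue instead in three stages:
\begin{itemize}
\item if solutions of bounded action spread out, then they have a nonconstant local limit which is invariant under a one-parameter group;
\item inequality \eqref{E:poho} forces the symmetry group of this limit to be larger and larger;
\item the structure theory of Lie algebras then shows that the limit is constant.
\end{itemize}
The second stage rests on the divergence of $\sum_{k\in\Z^2}(1+|k|)^{-2}$, and this is where a third dimension is needed. The universal cover of $\mathrm{SL}_2(\R)$ contains no two-dimensional abelian subgroup, so there we use a second sweeping argument together with the infinite center.

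\subsection{Outline of the paper}

Section \ref{S:notation} fixes notation, and Section \ref{S:prelim} lists the standard results that we use. In Section \ref{S:sweep} we introduce the sweeping construction, and prove Proposition \ref{P:D} and the necessity of \eqref{E:neg}. Section \ref{S:bound} contains the a priori bound. The existence theorems are proved in Section \ref{S:minmax}.

\section{Notation}\label{S:notation}

From now on $M$ is a connected noncompact Riemannian manifold, and $G$ is a connected Lie group acting on $M$ properly, transitively and isometrically, with finite kernel. The identity component of the isometry group of a homogeneous manifold is such a group. Since we shall pass to a quotient of $M$, we only require that $\dim M\le n$, where $n\ge3$ is the integer in (f2). We fix a point $o\in M$ and write $B_R(x)$ for geodesic balls.

We identify $X\in\fg=\operatorname{Lie}(G)$ with the Killing field whose flow is $x\mapsto\exp(tX)x$, and $|X|$ denotes its pointwise length. For $\gamma\in G$ and $X'=\Ad(\gamma^{-1})X$ we have
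\begin{equation}\label{E:Ad}
(Xv)\circ\gamma=X'(v\circ\gamma),\qquad |X|\circ\gamma=|X'|.
\end{equation}
We say that $X$ is \emph{escaping} if $t\mapsto\exp(tX)$ is proper. Otherwise $\exp(\R X)$ has compact closure.

\begin{definition}
The group $G$ is \emph{admissible} if it has no nontrivial compact connected normal subgroup, and it is not $\R$, the orientation-preserving affine group of the line, or a finite cover of $\mathrm{PSL}_2(\R)$.
\end{definition}

If $f\equiv0$ then there is no solution and \eqref{E:neg} fails, so we assume $f\not\equiv0$. Fix $\mu$ with $\limsup_{s\to0}f(s)/s<\mu<\lambda_0$. Then
\[
\|u\|^2=\int_M|\nabla u|^2-\mu u^2
\]
defines a norm equivalent to that of $H^1(M)$. We also fix a level $a>0$ such that
\begin{equation}\label{E:a}
f(s)\le\mu s\ \text{ on }[0,a],\qquad f(a)\ne0 .
\end{equation}
If $f$ does not vanish identically near $0$, then $a$ can be taken small. If $f$ vanishes on a maximal interval $[0,a_0]$, then $\mu>0$ and we take $a$ slightly larger than $a_0$.

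Extend $f$ by $f(s)=\mu s$ for $s<0$. Let $f^\pm(s)=\max\{\pm(f(s)-\mu s),0\}$, with primitives $F^\pm$ vanishing at $0$. For $\tau\in[0,1]$ put $f_\tau=f+\tau f^+$. The corresponding action is
\[
\J_\tau(u)=\tfrac12\|u\|^2+\int_MF^-(u)-(1+\tau)\int_MF^+(u).
\]
Each $f_\tau$ satisfies (f1), (f2) and \eqref{E:a}. A \emph{$\tau$-solution} is a solution of $-\Delta u=f_\tau(u)$.

The action is always defined on bounded functions in $H^1(M)$. By density, \eqref{E:neg} holds as soon as $\J(w)<0$ for one bounded nonnegative $w\in H^1(M)$. By \emph{$f$ is bounded below} we mean that $\inf_{[0,\infty)}f>-\infty$. In that case, for every $\epsilon>0$,
\begin{equation}\label{E:growth}
|f_\tau(s)|\le\epsilon|s|^{q-1}+C_\epsilon|s|,\qquad f^+(s)\le C|s|^{q-1},
\end{equation}
and $\J_\tau$ is of class $C^1$ on $H^1(M)$.

\section{Preliminaries}\label{S:prelim}

\subsection{Elliptic estimates}
By homogeneity, all local estimates are uniform in the center of the ball, and $H^1(M)\subset L^q(M)$. A solution has bounded gradient and lies in $L^2$, so it tends to zero at infinity.

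We use the weak Harnack inequality \cite[Theorem 8.18]{GT} in two forms. First, if $u\ge0$ and $-\Delta u\ge-\Lambda$ on $M$, then
\begin{equation}\label{E:harnack}
\int_{B_R(x)}u\le C_R\,(u(x)+\Lambda).
\end{equation}
Second, it gives the \emph{strong maximum principle}: if $v_1\le v_2$ are respectively a locally Lipschitz weak subsolution and supersolution of $-\Delta v=f_\tau(v)$ on $M$, and they agree at one point, then $v_1=v_2$.

\begin{lemma}\label{L:reg}
Let $f$ be bounded below. If $u\ge0$ weakly solves $-\Delta u=f_\tau(u)$ and $\|u\|_{H^1(B_{2R}(x))}\le\Lambda$, then $\|u\|_{C^{2,1/2}(B_R(x))}\le C(R,\Lambda)$, independently of $x$ and $\tau$.
\end{lemma}

\begin{proof}
By \eqref{E:growth} we have $-\Delta u=Vu$ with $|V|\le\epsilon u^{q-2}+C_\epsilon$. The $L^{n/2}$ norm of the first term is at most $\epsilon\, C(R,\Lambda)$ on $B_{3R/2}(x)$. The iteration of Brezis--Kato \cite{BK} thus gives uniform interior $L^p$ bounds for every $p<\infty$. The $W^{2,p}$ and Schauder estimates finish the proof.
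\end{proof}

Suppose that $f$ is bounded below, and let $u\neq0$ be a critical point of $\J_\tau$. Testing with $\min\{u,0\}$ shows that $u\ge0$. By Lemma \ref{L:reg} and the strong maximum principle, $u$ is a $\tau$-solution. Testing with $u$ gives
\begin{equation}\label{E:nehari}
\|u\|^2\le2\int_Mf^+(u)u\le C\|u\|^q .
\end{equation}
Hence $\|u\|_{H^1}\ge\delta_0$ for a constant $\delta_0>0$ independent of $\tau$.

\subsection{Lie groups}
The following facts can be found in \cite{HN,Kn}.
\begin{enumerate}
\item[(L1)] Every compact subgroup of $G$ lies in a maximal compact subgroup $K$. This group is connected, and $G/K$ is diffeomorphic to $\R^d$ for some $d$. Since $G$ is noncompact, $d\ge1$ and $\fg$ contains an escaping element.
\item[(L2)] The nilradical of $G$ is closed, and its maximal torus is normal in $G$. If $G$ is admissible, the nilradical is therefore simply connected, and $\exp$ restricts to a proper embedding of each nilpotent ideal of $\fg$.
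\item[(L3)] If $G$ is semisimple, it has an Iwasawa decomposition $G=K'AN$ with $\Ad(K')$ compact. The exponential map is a proper embedding of $\fa$ and of $\fn$, the elements of $\ad\fa$ are simultaneously diagonalizable over $\R$, and $\fn$ is the sum of the positive restricted root spaces.
\end{enumerate}

If $G$ is admissible then $d\ge2$. Indeed, if $d=1$, the compact connected group $K$ acts trivially on the line $G/K$, so it is normal and $G=\R$. Since $M$ is a bundle over $G/K$ with compact connected fiber, it follows that $M$ \emph{has exactly one end}.

\subsection{The monotonicity trick}

\begin{theorem}[{\cite[Theorem 1.1]{J}}]\label{T:J}
Let $I_\lambda=P-\lambda Q$, $\lambda\in[1,2]$, be $C^1$ functionals on a Banach space, where $Q\ge0$ and $P(u)\to\infty$ as $\|u\|\to\infty$. Fix two points $w_0,w_1$, and let $c_\lambda$ be the infimum of $\max I_\lambda$ over the paths joining them. If $c_\lambda>\max\{I_\lambda(w_0),I_\lambda(w_1)\}$ for all $\lambda$, then for almost every $\lambda$ there is a bounded Palais--Smale sequence for $I_\lambda$ at level $c_\lambda$.
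\end{theorem}

\section{Sweeping by isometries}\label{S:sweep}

In this section $u$ is a solution of \eqref{E:main}. We do not assume that $G$ is admissible or that $f$ is bounded below. All the results apply equally to $f_\tau$ and $\J_\tau$.

\subsection{The sweeping lemma}
Fix $X\in\fg$ with flow $\phi_t$, and write $u_t=u\circ\phi_t$. Each $u_t$ is a solution, and $\partial_tu_t=Xu_t$.

\begin{definition}
Let $0=t_0<\dots<t_m=T$ be a partition. The \emph{downward sweep} of a function $w\in H^1(M)$ with $0\le w\le u$ is the sequence
\[
w_0=w,\qquad w_k=\min\{w_{k-1},u_{t_k}\}.
\]
The \emph{upward sweep} is the sequence $w_0=u$, $w_k=\max\{w_{k-1},u_{t_k}\}$. In both cases we put $\delta_k=w_{k-1}-w_k$.
\end{definition}

\begin{lemma}[Sweeping]\label{L:sweep}
For either sweep, as the mesh of the partition tends to zero with $T$ fixed,
\begin{equation}\label{E:sweep}
\J(w_0)=\J(w_m)+\frac12\sum_{k=1}^m\int_M|\nabla\delta_k|^2+o(1).
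\end{equation}
Moreover $\J\le\J(w_0)+o(1)$ uniformly on the polygonal path through $w_0,\dots,w_m$.
\end{lemma}

\begin{proof}
On $\{\delta_k\ne0\}$ we have $w_k=u_{t_k}$, and $\nabla\delta_k=0$ almost everywhere outside this set. Testing the equation for $u_{t_k}$ with $\delta_k$ therefore gives
\[
\int_M\langle\nabla w_k,\nabla\delta_k\rangle=\int_Mf(w_k)\delta_k .
\]
If $\ell$ is a Lipschitz constant for $f$ on $[0,\sup u]$, it follows that for $s\in[0,1]$,
\[
\Big|\J(w_k+s\delta_k)-\J(w_k)-\frac{s^2}2\int_M|\nabla\delta_k|^2\Big|\le\frac \ell2\int_M\delta_k^2 .
\]
Both assertions follow by summation, once we show that $\sum_k\int\delta_k^2\to0$.

Let $b=u$ for the downward sweep, and $b=\max_{0\le t\le T}u_t$ for the upward sweep. All the $\delta_k$ have the same sign, so $\sum_k|\delta_k|\le b$. Also $|\delta_k|\le|u_{t_k}-u_{t_{k-1}}|$, so $\max_k|\delta_k|\to0$ pointwise. Thus $\sum_k\delta_k^2$ is at most $b^2$ and tends to zero pointwise. By dominated convergence, it is enough to check that $b\in L^2(M)$.

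Only the upward sweep needs an argument. There $w_m\in H^1(M)$ is a maximum of finitely many solutions, hence a weak subsolution. Testing with $w_m$ and using \eqref{E:a}, we find
\[
\|w_m\|^2\le\int_M\big(f(w_m)-\mu w_m\big)w_m\le C\vol\{b>a\}.
\]
The set $\{b>a\}$ is bounded, because $u$ tends to zero at infinity. Since $w_m\to b$ pointwise, Fatou's lemma gives $b\in L^2(M)$.
\end{proof}

\begin{corollary}\label{C:pos}
If $w\in H^1(M)$ and $0\le w\le u$, then $\J(w)\ge0$.
\end{corollary}

\begin{proof}
Sweep $w$ downward with an escaping $X$. Then $0\le w_m\le\min\{u,u_T\}$, so \eqref{E:sweep} gives $\J(w)\ge-C\int_M\min\{u,u_T\}^2$. The right side tends to zero as $T\to\infty$, by dominated convergence.
\end{proof}

\subsection{The Pohozaev-type inequality}

\begin{proof}[Proof of Proposition \ref{P:D}]
Sweep $u$ downward by $X$, along a sequence of partitions of $[0,T]$ whose mesh tends to zero. By \eqref{E:sweep} and Corollary \ref{C:pos},
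\begin{equation}\label{E:qv}
\limsup\int_M\sum_k|\nabla\delta_k|^2\le2\J(u).
\end{equation}
Let $E_T$ be the set of points $x$ such that $Xu(x)>0$ and $u_t(x)<u(x)$ for some $t\in(0,T)$.

Take $x\in E_T$. For a fine partition there is a first index $k$ with $u_{t_k}(x)<u(x)$. Then $w_{k-1}(x)=u(x)$ and $w_k(x)=u_{t_k}(x)$. The gradients of two Sobolev functions agree almost everywhere on the set where the functions agree. So, outside a null set which we may choose to serve all the partitions,
\[
\nabla\delta_k(x)=\nabla u(x)-\nabla u_{t_k}(x).
\]
Since $u_{t_k}(x)<u_{t_{k-1}}(x)$, the continuous function $t\mapsto Xu_t(x)$ is negative somewhere in $[t_{k-1},t_k]$. Hence $Xu_{t_k}(x)\le o(1)$, and
\[
|X(x)|\,|\nabla\delta_k(x)|\ge Xu(x)-o(1).
\]
Fatou's lemma and \eqref{E:qv} now give $\int_{E_T}(Xu)^2/|X|^2\le2\J(u)$.

The sets $E_T$ increase to $\{Xu>0\}$. For escaping $X$ this holds because $u_t(x)\to0$. Otherwise $\{\exp(tX):t>0\}$ is dense in the compact group $\overline{\exp(\R X)}$, and it suffices to note that $u_t(x)<u(x)$ for small negative $t$. Letting $T\to\infty$, and adding the same inequality for $-X$, we obtain \eqref{E:poho}.
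\end{proof}

\subsection{Paths through a solution}

\begin{proposition}\label{P:path}
For every $\epsilon>0$ there is a path in $H^1(M)$, consisting of bounded nonnegative functions, which joins $0$ to a function of negative action and on which $\J\le\J(u)+\epsilon$. In particular \eqref{E:neg} holds.
\end{proposition}

\begin{proof}
Fix an escaping $X$. Sweep $u$ downward, and join $w_m$ to $0$ by a segment. On this segment
\[
\J(sw_m)\le\J(w_m)+C\int_M\min\{u,u_T\}^2 .
\]
Taking $T$ large and then the mesh small, we get a path from $u$ to $0$ with $\J\le\J(u)+\epsilon$.

For the other half of the path, let $U=\sup_{t\in\R}u_t$. On each compact set the supremum is attained in a bounded range of $t$, so $U$ is locally Lipschitz. It is invariant under $\phi_t$, so $U\neq u$. On the other hand $U\ge u$, with equality at a maximum point of $u$. By the strong maximum principle $U$ is not a weak supersolution. Hence there is a nonnegative $\psi\in C_c^\infty(M)$ with $\int\langle\nabla U,\nabla\psi\rangle-f(U)\psi<0$. After multiplying $\psi$ by a small constant,
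\[
e(s):=\int_M-sU\Delta\psi+\frac{s^2}2|\nabla\psi|^2-F(U+s\psi)+F(U)<0\qquad\text{for all }s\in(0,1].
\]

Choose an integer $p$ with $p\,e(1)<-\J(u)-\epsilon$. Let $\Psi=\sum_{i=1}^p\psi\circ\phi_{s_i}$, where the $s_i$ are large, positive, and so far apart that the summands have disjoint supports. For $T$ large, $U=\max_{0\le t\le T}u_t$ on $\spt\Psi$. The last term $w_m$ of the upward sweep then converges uniformly to $U$ on $\spt\Psi$ as the mesh tends to zero. So, uniformly for $s\in[0,1]$,
\[
\J(w_m+s\Psi)=\J(w_m)+p\,e(s)+o(1)\le\J(u)+p\,e(s)+o(1).
\]
The upward sweep, followed by the segment from $w_m$ to $w_m+\Psi$, completes the path.
\end{proof}

\section{Solutions with bounded action}\label{S:bound}

In this section $f$ is bounded below. We fix $E>0$, and let $\mathcal S$ be the set of all $\tau$-solutions $u$, for $\tau\in[0,1]$, with $\J_\tau(u)\le E$. This set is invariant under $G$. Our goal is the following.

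\begin{theorem}[A priori bound]\label{T:bound}
If $G$ is admissible, then $\mathcal S$ is bounded in $H^1(M)$.
\end{theorem}

\subsection{Local estimates and limits}

\begin{lemma}\label{L:local}
If $u\in\mathcal S$ and $u(x)\le2a$, then $\|u\|_{C^{2,1/2}(B_R(x))}\le C_R$ for every $R>0$.
\end{lemma}

\begin{proof}
We may assume $x=o$. A basis $X_1,\dots,X_r$ of $\fg$ spans every tangent space, and these fields are bounded on $B_{3R}(o)$. So Proposition \ref{P:D} gives
\[
\int_{B_{3R}(o)}|\nabla u|^2\le C_R\sum_i\int_M\frac{(X_iu)^2}{|X_i|^2}\le4rC_RE .
\]
Together with \eqref{E:harnack} and the Poincar\'e inequality, this bounds $u$ in $H^1(B_{2R}(o))$. Now apply Lemma \ref{L:reg}.
\end{proof}

Let $\cL$ be the closure of $\mathcal S$ in $C^2_{loc}(M)$. It is invariant under $G$. Each $v\in\cL$ is nonnegative and satisfies $-\Delta v=f_\tau(v)$ for some $\tau$. By Fatou's lemma,
\begin{equation}\label{E:finite}
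\int_M\frac{(Xv)^2}{|X|^2}\le4E\qquad\text{for all }v\in\cL,\ X\in\fg\setminus\{0\}.
\end{equation}
By Lemma \ref{L:local}, the set $\{v\in\cL:v(x)\le a\}$ is compact for each $x\in M$. Since $f_\tau(a)\ne0$, a function $v\in\cL$ which takes the value $a$ is not constant. It is also positive, by the strong maximum principle.

\subsection{Propagation of symmetry}
For $v\in\cL$, let $\fh(v)=\{X\in\fg:Xv=0\}$. Then $v$ is constant if and only if $\fh(v)=\fg$.

\begin{lemma}\label{L:prop}
Let $v\in\cL$, $\fh=\fh(v)$ and $X\in\fg$. Then $X\in\fh$ in each of the following cases.
\begin{enumerate}
\item[(i)] There is an escaping $Z\in\fh$ with $[Z,X]\in\R X$.
\item[(ii)] There are commuting $Z,Y\in\fh$ such that $(s,t)\mapsto\exp(sZ+tY)$ is proper, $[Z,X]$ and $[Y,X]$ lie in $\fh$, $[Z,X]$ commutes with $Z$ and $Y$, and $[Y,[Y,X]]\in\R[Z,X]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X\notin\fh$, and choose a ball $B$ with $\int_B(Xv)^2>0$. If the elements $\gamma_k\in G$ preserve $v$ and the balls $\gamma_kB$ are disjoint, then \eqref{E:Ad} and \eqref{E:finite} give
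\begin{equation}\label{E:sum}
\sum_k\int_B\frac{(X_kv)^2}{|X_k|^2}\le4E,\qquad X_k=\Ad(\gamma_k^{-1})X .
\end{equation}

In case (i), take $\gamma_k=\exp(k\rho Z)$ for $k\in\Z$, with $\rho$ large. Each $X_k$ is a nonzero multiple of $X$. All terms in \eqref{E:sum} are then equal and positive, which is impossible.

In case (ii), write $[Y,[Y,X]]=2\kappa[Z,X]$. The Jacobi identity gives $[Z,[Y,X]]=[Y,[Z,X]]=0$, so
\[
\Ad\big(\exp(-sZ-tY)\big)X=X-(s-\kappa t^2)[Z,X]-t[Y,X].
\]
For $k=(k_1,k_2)\in\Z^2$, let $\gamma_k=\exp(sZ+tY)$ with $t=\rho k_2$ and $s=\rho k_1+\kappa t^2$. These points $(s,t)$ are $\rho$-separated in $\R^2$, so the balls $\gamma_kB$ are disjoint for large $\rho$. We have $X_kv=Xv$, and $|X_k|\le C(1+|k|)$ on $B$. Thus \eqref{E:sum} contradicts the divergence of $\sum_{k\in\Z^2}(1+|k|)^{-2}$.
\end{proof}

When only one line of symmetries is available, a second use of sweeping gives monotonicity in place of invariance.

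\begin{lemma}\label{L:mono}
Let $v\in\cL$ be positive, and let $Z\in\fh(v)$ be escaping. If $[X,Z]\in\R Z$, then either $Xv\ge0$ on $M$ or $Xv\le0$ on $M$.
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $X$, and set $\underline v=\min_{0\le t\le1}v\circ\phi_t$. This function is positive and locally Lipschitz. It is invariant under $\exp(\R Z)$, because $\exp(tX)$ normalizes that group. Choose $\tau_j$-solutions $u_j\in\mathcal S$ with $u_j\to v$ and $\tau_j\to\tau$.

\medskip
\textit{Claim: $\underline v$ is a weak subsolution of $-\Delta v=f_\tau(v)$.}
\medskip

Suppose not, and let $F_\tau$ be the primitive of $f_\tau$. After scaling a suitable test function, we find $\psi\in C_c^\infty(M)$ with $0\le\psi\le\underline v/2$ and
\[
-\eta:=\int_M\underline v\,\Delta\psi+\tfrac12|\nabla\psi|^2-F_\tau(\underline v-\psi)+F_\tau(\underline v)<0 .
\]
Let $\Psi$ be a sum of $p$ translates of $\psi$ under $\exp(\R Z)$ with disjoint supports, where $p\eta>E+1$. Sweep $u_j$ downward by $X$ over $[0,1]$, and let $\underline u_j$ be the last term of the sweep. By Lemma \ref{L:sweep}, we can choose the partitions so fine that $\J_{\tau_j}(\underline u_j)\le E+1$ and $\underline u_j\to\underline v$ locally uniformly. Then
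\[
\J_{\tau_j}(\underline u_j-\Psi)=\J_{\tau_j}(\underline u_j)-p\eta+o(1)<0
\]
for large $j$. But $0\le\underline u_j-\Psi\le u_j$ for large $j$. This contradicts Corollary \ref{C:pos} and proves the claim.

Choose $s\in[0,1]$ with $\underline v(o)=v(\phi_so)$. By the strong maximum principle $\underline v=v\circ\phi_s$, that is, $v\circ\phi_s\le v\circ\phi_t$ for all $t\in[0,1]$. Differentiating at $t=s$ gives $Xv\ge0$ if $s<1$, and $Xv\le0$ if $s>0$.
\end{proof}

\subsection{Proof of the a priori bound}

\begin{proof}[Proof of Theorem \ref{T:bound}]
Let $u_j$ be a sequence in $\mathcal S$; it suffices to find a bounded subsequence. Let $S_j$ be a maximal $1$-separated subset of the compact set $\{u_j=a\}$, which is nonempty by \eqref{E:nehari}. In Steps 1--4 we suppose that $\#S_j\to\infty$ along a subsequence, and derive a contradiction. In Step 5 we deduce the theorem.

\subsection*{Step 1}
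We first construct a limit with a symmetry.

\medskip
\textit{Claim 1: Let $\mathcal Z\neq\{0\}$ be a closed nonempty cone in $\fg$ which is invariant under $\Ad(G)$. Then there is $v\in\cL$ with $v(o)=a$ such that $\fh(v)$ contains a nonzero element of $\mathcal Z$.}
\medskip

Fix $Z_0\in\mathcal Z\setminus\{0\}$. The number of points of $S_j$ in a ball is bounded in terms of its radius. So for suitable $R_j\to\infty$ and $p_j\to\infty$, there are $p_j$ disjoint balls of radius $R_j$ centered in $S_j$. By \eqref{E:poho}, one of them, say $B_{R_j}(\gamma_jo)$, satisfies
\[
\int_{B_{R_j}(\gamma_jo)}\frac{(Z_0u_j)^2}{|Z_0|^2}\le\frac{4E}{p_j}.
\]
Let $v_j=u_j\circ\gamma_j$, and let $Z_j$ be the positive multiple of $\Ad(\gamma_j^{-1})Z_0$ which has length one for a fixed norm on $\fg$. After passing to a subsequence, $v_j\to v\in\cL$ with $v(o)=a$, and $Z_j\to Z\in\mathcal Z\setminus\{0\}$. The functions $|Z_j|$ are locally uniformly bounded, so \eqref{E:Ad} gives $\int_{B_R(o)}(Z_jv_j)^2\to0$ for every $R$. Hence $Zv=0$, and Claim 1 is proved.

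Recall that such a function $v$ is not constant.

\subsection*{Step 2}
Suppose that $\fg$ is not semisimple. Let $\fv$ be a nonzero abelian ideal, and apply Claim 1 with $\mathcal Z=\fv$. Write $\fh=\fh(v)$. We obtain a nonzero $Z\in\fv\cap\fh$, which is escaping by (L2). By Lemma \ref{L:prop}(i), $\fh$ contains the centralizer $\fc$ of $Z$, and in particular $\fv\subset\fh$. We show that $\fh=\fg$, which is a contradiction.

If $\dim\fv\ge2$, choose $Y\in\fv$ independent of $Z$. For any $X\in\fg$, the brackets $[Z,X]$ and $[Y,X]$ lie in $\fv$. So Lemma \ref{L:prop}(ii) applies to every $X$.

Now let $\fv=\R Z$. Then $\fc$ is an ideal of codimension at most one. We may assume that $\fg=\fc\oplus\R X$ with $[X,Z]=Z$, and we must show that $X\in\fh$. If $\fc=\fv$, then $G$ is the affine group of the line, which is excluded. So we can choose an ideal $\fw$ of $\fg$ with $\fv\subsetneq\fw\subset\fc$, such that $\fw/\fv$ is a minimal ideal of $\fg/\fv$. A minimal ideal is either abelian or simple.

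If $\fw/\fv$ is abelian, then $\fw$ is a nilpotent ideal, since $[\fw,\fw]\subset\R Z$ and $Z$ is central in $\fw$. Take $Y\in\fw\setminus\fv$. Then $[Y,X]\in\fw\subset\fh$ and $[Y,[Y,X]]\in\R Z=\R[Z,X]$. By (L2) and Lemma \ref{L:prop}(ii), $X\in\fh$.

If $\fw/\fv$ is simple, then $\fw=\fv\oplus\fs$, where $\fs=[\fw,\fw]\subset\fh$ is a simple ideal of $\fg$. It is not of compact type, since otherwise it would generate a compact normal subgroup. So $\fs$ contains an element $W$ for which $\ad W$ has a nonzero real eigenvalue, and $W$ is escaping. Every derivation of $\fs$ is inner, so there is $X'\in\fs$ such that $X-X'$ commutes with $\fs$. Lemma \ref{L:prop}(i), applied with $W$, gives $X-X'\in\fh$, and hence $X\in\fh$.

\subsection*{Step 3}
Suppose that $\fg$ is semisimple. It has no compact factors, because $G$ is admissible. By (L3) and Lemma \ref{L:prop}(i), for any Iwasawa decomposition,
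\begin{equation}\label{E:hyp}
\text{if $\tilde v\in\cL$ and $\fh(\tilde v)\cap\fa\ne0$, then $\tilde v$ is constant.}
\end{equation}
Let $\fg_\theta$ be the highest restricted root space of one simple factor. It is centralized by $N$ and normalized by $A$, so the cone $\Ad(G)\fg_\theta=\Ad(K')\fg_\theta$ is closed. Apply Claim 1 to this cone. After conjugating the Iwasawa decomposition, we obtain a nonconstant $v$ and a nonzero $Z\in\fg_\theta\cap\fh(v)$. Since $Z$ is escaping and commutes with $\fn$, Lemma \ref{L:prop}(i) gives $\fn\subset\fh(v)$.

If $\dim\fn\ge2$, choose a root vector $Y\in\fn$ independent of $Z$. For $X\in\fa$ we have $[Z,X]\in\R Z$ and $[Y,X]\in\R Y$. Lemma \ref{L:prop}(ii) gives $\fa\subset\fh(v)$, which contradicts \eqref{E:hyp}.

\subsection*{Step 4}
The remaining case is $\dim\fn=1$, that is, $\fg=\mathfrak{sl}_2(\R)$. Since $G$ is admissible, it is the universal cover of $\mathrm{SL}_2(\R)$. Its center is an infinite cyclic discrete subgroup of $K'$; let $z$ be a generator.

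Keep $v$ and $Z$ from Step 3, and write $\fa=\R X$, with flow $\phi_t$. By Lemma \ref{L:mono} we may assume that $Xv\ge0$, after replacing $X$ by $-X$ if necessary. By \eqref{E:hyp}, $Xv\not\equiv0$. The strong maximum principle then shows that $v(\phi_tx)$ is strictly increasing in $t$ for every $x$.

\medskip
\textit{Claim 2: Every orbit of $\phi_t$ meets $\{v=a\}$.}
\medskip

Since $v(\phi_to)\le a$ for $t\le0$, the functions $v\circ\phi_t$ converge in $\cL$ as $t\to-\infty$. The limit is invariant under $\phi_t$, so it is constant by \eqref{E:hyp}. Its value at $o$ is less than $a$. Hence $v<a$ somewhere on every orbit. Suppose that $v\le a$ on the whole orbit of some point $x$. Then $v\circ\phi_t$ also converges in $\cL$ as $t\to+\infty$, and the limit is again constant. But this limit is at most $a$ at $x$, and greater than $a$ at $o$. This proves Claim 2.

For each $k\in\mathbb N$, choose $t_k$ such that $\gamma_k=z^k\exp(t_kX)$ satisfies $v(\gamma_ko)=a$. The Iwasawa decomposition is a diffeomorphism $K'\times A\times N\to G$, so $\gamma_k$ leaves every compact subset of $G$. Hence $\gamma_ko\to\infty$. Since $\Ad(\gamma_k)X=X$, it follows from \eqref{E:Ad} and \eqref{E:finite} that for every $R$,
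\[
\int_{B_R(o)}\frac{\big(X(v\circ\gamma_k)\big)^2}{|X|^2}=\int_{B_R(\gamma_ko)}\frac{(Xv)^2}{|X|^2}\longrightarrow0 .
\]
A subsequence of $v\circ\gamma_k$ therefore converges to some $\tilde v\in\cL$ with $\tilde v(o)=a$ and $X\tilde v=0$. Such a function is not constant, and this contradicts \eqref{E:hyp}.

\subsection*{Step 5}
We have shown that $\#S_j$ is bounded. Pass to a subsequence along which $\#S_j$ is constant, and the distance between any two labelled points of $S_j$ either stays bounded or tends to infinity. Then there are $\rho>0$ and points $y_{1,j},\dots,y_{p,j}\in S_j$, whose mutual distances tend to infinity, such that
\[
\{u_j=a\}\subset\bigcup_{i=1}^pB_\rho(y_{i,j}).
\]

Since $M$ has one end, there is a bounded smooth open set $D\supset B_\rho(o)$ with connected complement. Choose $R$ such that $\overline D\subset B_R(o)$ and any two points of $\partial D$ can be joined in $B_R(o)\setminus D$. Let $D_{i,j}$ be the image of $D$ under an element of $G$ taking $o$ to $y_{i,j}$.

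For large $j$ the balls $B_R(y_{i,j})$ are disjoint. A path which enters $D_{i,j}$ can therefore be diverted around it without meeting the other sets, and so $M\setminus\bigcup_iD_{i,j}$ is connected. On this set $u_j\ne a$, and $u_j$ tends to zero at infinity. Hence
\[
\{u_j\ge a\}\subset\bigcup_{i=1}^pB_R(y_{i,j}).
\]
By Lemma \ref{L:local}, the $u_j$ are uniformly bounded on these balls. Since $f^+=0$ on $[0,a]$, the first inequality in \eqref{E:nehari} now bounds $\|u_j\|$.
\end{proof}

\section{The min-max construction}\label{S:minmax}

\subsection{Bounded Palais--Smale sequences}
The next lemma is the usual concentration-compactness argument \cite{Li,FT}. The sign of the action, which in $\R^n$ would come from the Pohozaev identity, is supplied by Corollary \ref{C:pos}.

\begin{lemma}\label{L:PS}
Let $f$ be bounded below, and let $u_j$ be a bounded Palais--Smale sequence for $\J_\tau$ at level $c$. Then $c\ge0$. If $u_j$ does not tend to zero in $H^1(M)$, then there is a $\tau$-solution $u$ with $\J_\tau(u)\le c$.
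\end{lemma}

\begin{proof}
Suppose first that $\sup_x\int_{B_1(x)}u_j^2\to0$. Lions' lemma \cite[Lemma I.1]{Li} gives $u_j\to0$ in $L^r(M)$ for $2<r<q$; its proof only uses a cover by unit balls with bounded overlap and uniform Sobolev constants. Since $f^+(s)s\le\epsilon|s|^q+C_\epsilon|s|^r$, we get
\[
\|u_j\|^2\le2\int_Mf^+(u_j)u_j+o(1)\longrightarrow0 .
\]
So $u_j\to0$ and $c=0$.

Otherwise, after composing with elements of $G$ and passing to a subsequence, $u_j$ converges weakly to a nonzero critical point $u$, which is a $\tau$-solution. The convergence is strong in $H^1_{loc}$. To see this, test $\J_\tau'(u_j)$ with $\chi^2(u_j-u)$ for a cutoff $\chi$, and use \eqref{E:growth} with $\epsilon$ arbitrarily small.

Choose $R_j\to\infty$ so slowly that $u_j-u$ tends to zero in the $H^1$ and $L^q$ norms of $B_{R_j+1}(o)$. Let $\chi_j$ be a $1$-Lipschitz cutoff which vanishes on $B_{R_j}(o)$ and equals $1$ outside $B_{R_j+1}(o)$, and put $v_j=\chi_ju_j$. The $H^1$ and $L^q$ norms of $u_j$ on the annulus between these balls tend to zero. Therefore
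\[
\J_\tau(v_j)\to c-\J_\tau(u),\qquad \|v_j\|_{H^1}^2=\|u_j\|_{H^1}^2-\|u\|_{H^1}^2+o(1),
\]
and $\J_\tau'(v_j)\varphi=\J_\tau'(u_j)(\chi_j\varphi)+o(1)\|\varphi\|$. Thus $v_j$ is a bounded Palais--Smale sequence at level $c-\J_\tau(u)$, and $\limsup\|v_j\|^2_{H^1}\le\limsup\|u_j\|^2_{H^1}-\delta_0^2$.

By induction on the integer part of $\delta_0^{-2}\limsup\|u_j\|^2_{H^1}$, we have $c-\J_\tau(u)\ge0$. Finally $\J_\tau(u)\ge0$ by Corollary \ref{C:pos}, so $c\ge0$.
\end{proof}

\subsection{Existence of a ground state}

\begin{theorem}\label{T:body}
Let $G$ be admissible. Suppose that $f$ is bounded below and that \eqref{E:neg} holds. Then there is a solution with action $\bL$, and no solution has smaller action.
\end{theorem}

\begin{proof}
Choose paths $\sigma_j$ as in the definition of $\bL$, with $\max\J\circ\sigma_j\le\bL+1/j$. By \eqref{E:growth} we have $\J_\tau(u)\ge\frac12\|u\|^2-C\|u\|^q$, and clearly $\J_\tau\le\J$. So Theorem \ref{T:J} applies with $\lambda=1+\tau$, with endpoints $0$ and $\sigma_j(1)$, and with
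\[
P(u)=\tfrac12\|u\|^2+\int_MF^-(u),\qquad Q(u)=\int_MF^+(u).
\]
It gives $\tau_j\in(0,1/j)$ and a bounded Palais--Smale sequence for $\J_{\tau_j}$ at a level in $(0,\bL+1/j]$. By Lemma \ref{L:PS} there is a $\tau_j$-solution $u_j$ with $0\le\J_{\tau_j}(u_j)\le\bL+1/j$.

By Theorem \ref{T:bound}, the sequence $u_j$ is bounded in $H^1(M)$. Since $\tau_j\to0$, a subsequence is a Palais--Smale sequence for $\J$ at a level $c\le\bL$. Moreover $\|u_j\|_{H^1}\ge\delta_0$. A second application of Lemma \ref{L:PS} gives a solution $u$ with $\J(u)\le\bL$. On the other hand, Proposition \ref{P:path} shows that every solution has action at least $\bL$.
\end{proof}

\subsection{Proofs of the main results}
Here $G$ is the identity component of the isometry group, and $C$ is as in the introduction.

\begin{proof}[Proof of Theorem \ref{T:C}]
The manifold $M$ is homotopy equivalent to the closed manifold $K/G_o$, where $K$ is a maximal compact subgroup containing the stabilizer $G_o$ of $o$. Since $M$ is contractible, $G_o=K$. The compact group $CK$ equals $K$, so the normal subgroup $C$ fixes $o$. It then fixes every point, and is trivial. Also $\dim G/K\ge3$, while this dimension is at most two for the excluded groups. So $G$ is admissible, and Theorems \ref{T:bound} and \ref{T:body} apply.
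\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Condition \eqref{E:neg} is necessary by Proposition \ref{P:path}. Conversely, let $w$ be as in \eqref{E:neg}. We make two reductions.

First we truncate $f$, as in \cite{BL}. If $f>0$ on $[\max w,\infty)$, then $f$ is already bounded below. Otherwise choose $s_0\ge\max w$ with $f(s_0)\le0$, and redefine $f(s)=f(s_0)$ for $s\ge s_0$. This does not change $\J(w)$. Testing with $(u-s_0)_+$ shows that any solution of the new equation satisfies $u\le s_0$, so it solves the original equation. Thus we may assume that $f$ is bounded below.

Next we find a $C$-invariant function of negative action. Let $\Omega$ be a bounded $C$-invariant open set containing $\spt w$, and minimize $\J$ over
\[
\{\varphi\in H_0^1(\Omega):0\le\varphi\le\max w\}.
\]
The minimum is negative, and the set of minimizers is nonempty and weakly compact. It is closed under taking maxima, because
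\[
\J(\max\{\varphi_1,\varphi_2\})+\J(\min\{\varphi_1,\varphi_2\})=\J(\varphi_1)+\J(\varphi_2).
\]
A minimizer with the largest integral therefore lies above all the others. It is unique, and hence $C$-invariant.

Now consider $M'=C\backslash M=G/CG_o$, with the $G$-invariant metric for which the projection $\pi:M\to M'$ is a Riemannian submersion. The fibers are permuted transitively by $G$, so they all have the same volume. It follows that pullback by $\pi$ multiplies the $L^2$ norm, the Dirichlet integral and the action by fixed positive constants, and commutes with the Laplacian. In particular $\lambda_0(M')\ge\lambda_0(M)$. So (f1), (f2) and \eqref{E:neg} hold on $M'$, with the same $n\ge\dim M'$.

The group $G/C$ acts properly and transitively on $M'$, and it is admissible because $M$ is not exceptional. The kernel of this action is a compact normal subgroup, so it is finite. Theorem \ref{T:body} gives a solution $u'$ on $M'$, and $u'\circ\pi$ is a solution on $M$.
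\end{proof}

\begin{proof}[Proof of Corollary \ref{C:B}]
If $F\le0$, then \eqref{E:neg} fails. Suppose that $F(\zeta)>0$, and let $\Lambda=\max_{[0,\zeta]}|F|$. For a nonnegative Lipschitz function $\varphi$ with compact support, and for $\eta,t>0$, put
\[
w_t=\zeta\min\Big\{1,\frac{(\varphi-t)_+}{\eta t}\Big\}.
\]
By Fubini's theorem,
\[
\int_0^\infty\J(w_t)\,2t\,dt\le\frac{\zeta^2\log(1+\eta)}{\eta^2}\int_M|\nabla\varphi|^2+\frac{\Lambda(2\eta+\eta^2)-F(\zeta)}{(1+\eta)^2}\int_M\varphi^2 .
\]
Fix $\eta$ so small that the last coefficient is negative. Since $\lambda_0=0$, we can then choose $\varphi$ so that the right side is negative. Hence $\J(w_t)<0$ for some $t$, and \eqref{E:neg} holds.
\end{proof}

\end{document}
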